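# The dyadic Riesz vector as an average of the Riesz vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domelevo and Petermichl bounded the norm of their dyadic Riesz vector on Banach-valued $L^p$ by an absolute constant times the norm of the Riesz vector of $\mathbb R^d$. We give a short, self-contained proof. It rests on an exact identity: on dyadic step functions, the dyadic Riesz vector is a multiple of a finite average of compressions of the Riesz vector. The multiple is less than $24$ in modulus in every dimension.

## 1. Introduction

Let $\mathcal D_n$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-n}$. Write $I_-$ and $I_+$ for the left and right halves of $I$, and put $h_I=1_{I_+}-1_{I_-}$. Fix $d\ge1$, and define $\nu(n)\in\{1,\dots,d\}$ by $\nu(n)\equiv n+1 \pmod d$. The *dyadic Riesz transform* $S_j$ of [3] annihilates $1$ and $h_{[0,1)}$, and satisfies

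$$
S_jh_{I_\pm}=\pm\,\delta_{j,\nu(n)}\,h_{I_\mp}\qquad(I\in\mathcal D_{n-1},\ n\ge1).
$$

The normalization of the Haar functions is immaterial, since $|I_+|=|I_-|$.

The Riesz transform $R_j$ on $\mathbb R^d$ has Fourier multiplier $-i\xi_j/|\xi|$. It is antisymmetric for the pairing $\langle u,v\rangle=\int uv$. Put $\vec S=(S_1,\dots,S_d)$ and $\vec R=(R_1,\dots,R_d)$. As usual, these operators act on finite sums $\sum u_kx_k$, with $x_k$ in a Banach space $X$, through the scalar functions $u_k$. Let $\ell^2_d(X)$ be $X^d$ with the norm $(\sum_j\|x_j\|^2)^{1/2}$.

**Theorem.** *For every $d\ge1$, every $1<p<\infty$ and every Banach space $X$,*

$$
\|\vec S\|_{L^p([0,1);X)\to L^p([0,1);\ell^2_d(X))}\le 24\,\|\vec R\|_{L^p(\mathbb R^d;X)\to L^p(\mathbb R^d;\ell^2_d(X))}.
$$

The right side is finite exactly when $X$ is a UMD space, but we do not use this fact.

### Previous results

With an unspecified absolute constant, this is the main theorem of Domelevo and Petermichl [3]. They treated $d=1$ earlier in [2], and again in [5], where the constant is stated as $\pi^2/(8G)\approx1.35$, with $G$ Catalan's constant. The reverse inequality is the subject of [4]. A linear bound cannot be obtained by passing through the UMD constant, which can be of the order of the square of the norm of the Hilbert transform (Lorist and van Neerven [8]).

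To our knowledge, all previous arguments use Bourgain's high-frequency modulation [1], as developed by Geiss, Montgomery-Smith and Saksman [6]. The argument in [3] has four stages.

1. Transfer the Riesz transforms to the torus.
2. Recode the Haar series and the action of $\vec S$ by square waves on a product of tori.
3. Approximate by trigonometric polynomials, modulate, estimate the resulting error in the multiplier, and let the frequencies tend to infinity.
4. Dualize against $X^*$-valued functions and apply a projection lemma for the Hilbert transform from [2].

### What is new

We replace all four stages by the identity

$$
\kappa\,\vec Sf=\mathbb E\,[P\vec R\,Uf],\qquad |\kappa|>\tfrac1{24}.
$$

Here $f$ is a dyadic step function, $Uf$ is a random rearrangement of $f$ on a box in $\mathbb R^d$, and $P$ is an averaging operator. The expectation is a finite sum. The identity comes from antisymmetry and a rule for choosing signs, and $\kappa$ is one explicit scalar integral. Beyond basic properties of $R_j$, the proof uses only Plancherel's theorem, Fubini's theorem and Jensen's inequality. The identity and the proof are the contribution; we have not tried to optimize the number $24$.

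Two earlier ideas lie behind the argument. Petermichl [9] and Petermichl, Treil and Volberg [10] wrote the Hilbert and Riesz transforms as averages of dyadic shifts; our formula goes in the opposite direction. Random copies of the Haar system are used in Banach space theory to reduce operators to Haar multipliers; see Lechner and Speckhofer [7] and Speckhofer [11]. Independent signs would keep only the diagonal of $R_j$, which is zero. We instead couple the signs of neighbouring boxes to the sign of their parent, so that exactly the dyadic shift survives.

## 2. Boxes

Let $Q\subset\mathbb R^d$ be a half-open axis-parallel box whose edge in direction $\nu(m)$ has length $\lambda2^{-m}$ for $1\le m\le d$. Choose $\lambda$ so that $|Q|=1$. Put $\mathcal B_0=\{Q\}$. To obtain $\mathcal B_n$, cut each box of $\mathcal B_{n-1}$ into $2^d$ congruent slices by subdividing its edge in direction $\nu(n)$. Since $\nu(n+d)=\nu(n)$, induction gives:

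$$
\text{a box of }\mathcal B_n\text{ has edge length }\lambda2^{-m}\text{ in direction }\nu(m),\quad n<m\le n+d. \tag{1}
$$

Thus we always cut the longest edge, and all the boxes are similar.

List the slices of a box $B$ in increasing order along the axis, and group them into $2^{d-1}$ consecutive pairs $(C_-,C_+)$. We call $C_-$ and $C_+$ *twins* with *parent* $B$. Put

$$
w_B=\sum_{(C_-,C_+)}\big(1_{C_+}-1_{C_-}\big),
$$

where the sum runs over the twins with parent $B$. For $d=1$ these are the usual dyadic intervals and Haar functions.

Apart from antisymmetry, we need just one fact about the Riesz transforms. It is proved in Section 4.

**Lemma.** *There is a real number $\kappa=\kappa(d)$ with $|\kappa|>1/24$ such that, for all $n\ge1$, all twins $C_\pm\in\mathcal B_n$ and all $j$,*

$$
\langle R_jw_{C_+},w_{C_-}\rangle=\kappa\,\delta_{j,\nu(n)}\,|C_+|.
$$

## 3. The averaging identity

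Fix $N\ge1$, and let $V_N$ be the space of real functions that are constant on each interval of $\mathcal D_N$. It is spanned by $1$ and the $h_I$ with $|I|>2^{-N}$, so each $S_j$ preserves it.

We give each box $B\in\mathcal B_n$, $n\le N$, a random sign $\sigma_B\in\{-1,1\}$ and a random label $\ell(B)\in\mathcal D_n$. Toss a fair coin for $\sigma_Q$, and put $\ell(Q)=[0,1)$. For each pair of twins $(C_-,C_+)$ with parent $B$, toss a new independent fair coin for $\sigma_{C_-}$. Define the other sign and the two labels by

$$
\sigma_{C_+}\sigma_{C_-}=\sigma_B,\qquad \ell(C_\pm)=\ell(B)_{\pm\sigma_B}. \tag{2}
$$

So the twins are labelled by the two halves of $\ell(B)$, in the natural order if $\sigma_B=1$ and in the reverse order if $\sigma_B=-1$.

Let $\Omega_I$ be the union of the boxes labelled $I$. For $|I|>2^{-N}$, rule (2) shows that $\Omega_{I_-}$ and $\Omega_{I_+}$ split $\Omega_I$ into two parts of equal measure, and that

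$$
1_{\Omega_{I_+}}-1_{\Omega_{I_-}}=\sum_{\ell(B)=I}\sigma_Bw_B. \tag{3}
$$

In particular, $|\Omega_I|=|I|$ for every outcome of the coins. Define

$$
U\Big(\sum_{I\in\mathcal D_N}x_I1_I\Big)=\sum_{I\in\mathcal D_N}x_I1_{\Omega_I},
\qquad
PF=\sum_{I\in\mathcal D_N}\Big(\frac1{|\Omega_I|}\int_{\Omega_I}F\Big)1_I .
$$

For functions with values in any Banach space, $U$ preserves the $L^p$ norm. By Jensen's inequality, $P$ does not increase it.

**Proposition.** *For all $f\in V_N$ and all $j$, we have $\mathbb E\,[PR_jUf]=\kappa S_jf$.*

**Proof.** Both sides lie in $V_N$, and $\langle PF,g\rangle=\langle F,Ug\rangle$ for $g\in V_N$. It therefore suffices to show that

$$
\mathbb E\,\langle R_jUf,Ug\rangle=\kappa\,\langle S_jf,g\rangle\qquad(f,g\in V_N).
$$

Write $f=f_0+\sum_If_Ih_I$, with $f_0$ constant. By (3),

$$
Uf=f_01_Q+\sum_{n<N}\sum_{B\in\mathcal B_n}\sigma_Bf_{\ell(B)}w_B,
$$

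and likewise for $g$. Expanding $\langle R_jUf,Ug\rangle$ gives three kinds of terms.

*Diagonal terms vanish,* because $\langle R_ju,u\rangle=0$.

*Off-diagonal terms that do not come from twins have mean zero.* Let $B\ne B'$ be boxes that are not twins of each other. Their term is a constant times $\sigma_B\sigma_{B'}f_{\ell(B)}g_{\ell(B')}$. By symmetry, assume $|B|\le|B'|$, and reverse the coin of the pair of twins to which $B$ belongs. This reverses the signs of $B$ and its twin. Any other sign or label that changes belongs to a strictly smaller box. Hence the term changes sign, and its mean is zero. The same reversal handles the terms pairing $1_Q$ with $w_B$; if $B=Q$, reverse $\sigma_Q$.

*The twins produce $S_j$.* Let $C_\pm\in\mathcal B_n$ be twins with parent $B$, and let $I=\ell(B)$. By antisymmetry, their two terms add up to

$$
\sigma_{C_+}\sigma_{C_-}\big(f_{\ell(C_+)}g_{\ell(C_-)}-f_{\ell(C_-)}g_{\ell(C_+)}\big)\,\langle R_jw_{C_+},w_{C_-}\rangle .
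$$

By (2), the product of signs is $\sigma_B$, and the expression in parentheses is $\sigma_B(f_{I_+}g_{I_-}-f_{I_-}g_{I_+})$. The two factors $\sigma_B$ cancel. The boxes $C_+$ whose parent has label $I$ have total volume $|\Omega_I|/2=|I|/2$. By the Lemma, the sum over all twins is therefore, for every outcome,

$$
\kappa\sum_{n=1}^{N-1}\delta_{j,\nu(n)}\sum_{I\in\mathcal D_{n-1}}\frac{|I|}2\big(f_{I_+}g_{I_-}-f_{I_-}g_{I_+}\big)=\kappa\,\langle S_jf,g\rangle. \qquad\square
$$

**Proof of the Theorem.** We may assume $\|\vec R\|<\infty$. By linearity, the Proposition holds for $X$-valued $f$ that are constant on the intervals of $\mathcal D_N$. The operators $U$ and $P$ do not depend on $j$, so

$$
|\kappa|\,\|\vec Sf\|_p\le\mathbb E\,\|P\vec R\,Uf\|_p\le\mathbb E\,\|\vec R\,Uf\|_p\le\|\vec R\|\,\|f\|_p .
$$

As $N$ varies, these functions are dense in $L^p([0,1);X)$. Since $|\kappa|>1/24$, the Theorem follows. $\square$

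## 4. Proof of the Lemma

The Riesz transforms commute with translations and positive dilations, and a permutation of the coordinates permutes them accordingly. By (1), these maps carry any twins in $\mathcal B_n$ to one standard pair, with direction $\nu(n)$ becoming direction $1$. For that pair, write $w_\pm=w_{C_\pm}$ and define

$$
\kappa=|C_+|^{-1}\langle R_1w_+,w_-\rangle .
$$

We must show that $|\kappa|>1/24$, and that $\langle R_jw_+,w_-\rangle=0$ for $j\ge2$.

**The case $d=1$.** Take $C_-=[0,1)\cup[1,2)$ and $C_+=[2,3)\cup[3,4)$. The kernel of $R_1$ is $1/(\pi(x-y))$. Summing over the four pairs of unit intervals gives

$$
\kappa=\frac1{2\pi}\int_0^1\!\!\int_0^1\psi(y-x)\,dx\,dy,
$$

where

$$
\psi(s)=\frac1{1+s}-\frac2{2+s}+\frac1{3+s}=\frac2{(1+s)(2+s)(3+s)} .
$$

On $(-1,1)$ the function $\psi$ is log-convex, hence convex. Jensen's inequality gives $\kappa\ge\psi(0)/(2\pi)=1/(6\pi)>1/24$.

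**The case $d\ge2$.** By (1), twins are adjacent in the direction of their shortest edge, and $w_\pm$ oscillate in the direction of their longest edge. We may take the edges to be $1,2,\dots,2^{d-1}$, and

$$
w_+(x)=1_{[0,1)}(x_1)\prod_{i=2}^d\phi_i(x_i),\qquad
w_-(x)=1_{[-1,0)}(x_1)\prod_{i=2}^d\phi_i(x_i).
$$

Here $\phi_i=1_{[0,2^{i-1})}$ for $i<d$. The function $\phi_d$ is supported on $[0,2^{d-1})$, where it equals $-1$ and $1$ alternately on intervals of length $1/2$.

We separate the variables with the classical Gaussian formula for $1/|\xi|$. The probability density

$$
\gamma_t(y)=\frac1{\pi t}\,e^{-y^2/(\pi t^2)}
$$

satisfies $\int|y|\gamma_t(y)\,dy=t$ and $\widehat{\gamma_t}(\eta)=\int\gamma_t(y)e^{-iy\eta}\,dy=e^{-\pi t^2\eta^2/4}$. Thus $\Gamma_t(x)=\prod_{i=1}^d\gamma_t(x_i)$ satisfies $\int_0^\infty\widehat{\Gamma_t}(\xi)\,dt=1/|\xi|$. By Plancherel's theorem and Fubini's theorem, which applies since $|\xi_j|/|\xi|\le1$,

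$$
\langle R_jw_+,w_-\rangle=-\int_0^\infty\big\langle(\partial_j\Gamma_t)*w_+,\,w_-\big\rangle\,dt .
$$

The integrand is a product of $d$ one-dimensional pairings. For $j\ge2$, one factor is $\langle\gamma_t'*\phi_j,\phi_j\rangle$, which vanishes because $\gamma_t'$ is odd. For $j=1$ we obtain

$$
-\kappa=\int_0^\infty a(t)\prod_{i=2}^db_i(t)\,dt, \tag{4}
$$

where

$$
a(t)=\langle\gamma_t'*1_{[0,1)},1_{[-1,0)}\rangle=\int_0^1\gamma_t-\int_1^2\gamma_t,
\qquad
b_i(t)=\frac{\langle\gamma_t*\phi_i,\phi_i\rangle}{\|\phi_i\|_2^2}.
$$

Since $\gamma_t$ decreases on $[0,\infty)$, we have $a\ge0$. Since $0\le\widehat{\gamma_t}\le1$, we have $0\le b_i\le1$. So the integrand in (4) is nonnegative, and it suffices to bound it from below for small $t$.

By Markov's inequality,

$$
a(t)\ge\frac12-2\int_1^\infty\gamma_t\ge\frac12-t .
$$

Next, a shift by $y$ moves a fraction at most $|y|/L$ of an interval of length $L$ out of that interval. For $i<d$, apply this to the support of $\phi_i$. For $i=d$, apply it to each of the intervals of length $1/2$, noting that $\phi_d(x-y)\phi_d(x)\ge-1$ at the points that leave. This gives

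$$
\frac{\langle\phi_i(\cdot-y),\phi_i\rangle}{\|\phi_i\|_2^2}\ge
\begin{cases}1-2^{1-i}|y|,&2\le i<d,\\ 1-4|y|,&i=d.\end{cases}
$$

Integrating against $\gamma_t(y)$ gives $1-b_i(t)\le2^{1-i}t$ for $i<d$, and $1-b_d(t)\le4t$. As all $b_i$ lie in $[0,1]$,

$$
\prod_{i=2}^db_i(t)\ge1-\sum_{i=2}^d\big(1-b_i(t)\big)\ge1-5t .
$$

This is where the geometric growth of the edges removes the dependence on $d$. By (4),

$$
|\kappa|\ge\int_0^{1/5}\Big(\frac12-t\Big)(1-5t)\,dt=\frac{13}{300}>\frac1{24}. \qquad\square
$$

**Remark.** The Proposition is a scalar identity, so the Theorem remains true when the $\ell^2$ norm is replaced by any continuous seminorm on $X^d$. In particular, $\|S_j\|\le24\,\|R_j\|$ on $X$-valued $L^p$ for each $j$.
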